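\documentclass[preprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\def\vv{{\bf v}} \def\A{{\bf A}} \def\B{{\bf B}} \def\D{{\bf D}}
\def\E{{\bf E}} \def\X{{\bf X}} \def\J{{\bf J}} \def\n{{\bf n}}
\def\p{{\bf p}} \def\q{{\bf q}} \def\kk{{\bf k}} \def\rr{{\bf r}}
\def\grad{\bm{\nabla}} \def\pol{\bm{\varepsilon}}
\def\CA{C_{\rm A}} \def\CR{C_{\rm R}} \def\tr{\mathop{\rm tr}}
\def\geff{\gamma_{\rm eff}}
\def\dl{\langle\!\langle} \def\dr{\rangle\!\rangle}
\newcommand{\lc}[1]{\left[\!\left[#1\right]\!\right]}

\begin{document}

\title{Running color conductivity and the hot sphaleron rate:
beyond next-to-leading log approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate of topological transitions in a hot non-Abelian plasma has an
expansion in inverse powers of $L\sim\ln(1/g)$. It has been known through
next-to-leading-log order, where it is proportional to $L+3.041$. We obtain the
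next term. At next-to-next-to-leading-log order, B\"odeker's Langevin equation
acquires one new operator, whose coefficient we determine. This operator makes
the color conductivity depend on the renormalization scale, and we compute the
two-loop running in closed form. It follows that the rate is proportional to
$L+3.041+\frac{104}{15}\bigl(1-\frac{\sqrt3}{\pi}\bigr)\frac{\ln L}{L}+O(1/L)$.
The new term requires no new non-perturbative input. We also give its
modification by a light Higgs field. The coefficient of the remaining $1/L$ term
is not computed.
\end{abstract}

\maketitle

\section{Introduction}

Topological transitions in a hot, weakly coupled non-Abelian plasma are made by
magnetic fluctuations of size $1/g^2T$, for which perturbation theory fails.
Their rate per unit volume, $\Gamma$, controls baryon number violation in the
symmetric electroweak phase. At leading order in $g$, this rate has an expansion
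in inverse powers of a logarithm $L\sim\ln(1/g)$.

B\"odeker \cite{bodeker} reduced the leading term to a Langevin equation with one
parameter, the color conductivity $\sigma$, and Moore \cite{moore} measured the
corresponding non-perturbative coefficient. Arnold and Yaffe \cite{AY1,AY2} showed
that the same equation holds at next-to-leading-log order (NLLO) and computed
$\sigma$ to that accuracy. Their result was extended to a light Higgs field by
Moore \cite{mooreH} and confirmed by B\"odeker \cite{bodeker2}. To our knowledge,
no further term of the expansion has been obtained since.

Arnold and Yaffe pointed out two obstacles at next-to-next-to-leading-log order
(NNLLO). New operators enter the effective theory, so that new simulations seem
to be needed. These operators should also spoil its ultraviolet finiteness,
and so presumably make $\sigma$ scheme dependent.

In this paper we use the second obstacle to get past the first. We show that
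there is a logarithmic divergence, and we calculate it. The conductivity
therefore runs between the scale $g^2TL$, where it is matched, and the scale
$g^2T$, where it is used. The running changes $\Gamma$ by a relative amount of
order $\ln L/L^2$. This is parametrically larger than every other NNLLO effect,
and larger than the relative error $O(1/L^2)$ assigned to $\Gamma$ in
Ref.~\cite{AY1}. Our main result is Eq.~(\ref{eq:final}).

The calculation can be done by hand because the divergence turns out to be a
derivative of the mass counterterm of an auxiliary spin-one particle. Gauge
invariance and known static results give strong checks on that counterterm.
We work at the usual level of rigor for effective field theory, relying on power
counting and the locality of counterterms. We do not evaluate the NNLLO term
without a factor of $\ln L$.

The plasma is taken to be ultra-relativistic, weakly coupled, in the symmetric
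phase, and free of chemical potentials. Except in Sec.~\ref{sec:higgs}, any
scalars have thermal masses of order $gT$. Table~\ref{tab:notation} collects our
notation.

\begin{table}
\begin{tabular}{l}
\hline
$m=O(gT)$, the leading-order Debye mass; $\alpha=g^2/4\pi$.\\
$\mu_0=\CA\alpha T$, the scale of non-perturbative magnetic physics.\\
$L$, the solution of $L=\ln[m/(\mu_0L)]$; $\gamma=\mu_0L$, the color damping rate.\\
$\D=\grad+g\A^aT^a$, with $[T^a,T^b]=f^{abc}T^c$ and $T^aT^a=-\CR$;
  $[D_i,D_j]=gF_{ij}$.\\
$H=\frac12\int d^3x\,\B^a\cdot\B^a$, the magnetic energy.\\
$\langle\cdots\rangle$, the average over a unit vector $\vv$;
  $\dl\cdots\dr$, the thermal average.\\
$(\X,{\bf Y})=\dl\int d^3x\,\X^a\cdot{\bf Y}^a\dr$;\quad
  $\int_\p=\int d^3p/(2\pi)^3$;\quad $\tau=\sqrt3/\pi$.\\
\hline
\end{tabular}
\caption{\label{tab:notation}Scales and notation.}
\end{table}

\section{Review}

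We need two effective theories, which we number as in Ref.~\cite{AY1} and write
in $A_0=0$ gauge.

\medskip
{\it Theory 2: $\omega\ll k\ll m$.}
At leading order in $g$ and all orders in $1/L$, the gauge field obeys Arnold's
equation \cite{arnold}
\begin{equation}
\bar\sigma\,\partial_t\A=-\D\times\B+\bm\zeta,\qquad
\dl\bm\zeta\bm\zeta\dr=2T\bar\sigma,\qquad
\bar\sigma_{ij}=m^2\bigl\langle v_i(\vv\cdot\D+\delta\hat C)^{-1}v_j\bigr\rangle .
\label{eq:thy2}
\end{equation}
The inverse is taken on functions of $\vv$ with angular momentum $l\ge1$. The
collision operator $\delta\hat C$ is diagonal in $l$. Renormalized at the scale
$\mu$, its eigenvalues are \cite{bodeker,AY2}
\begin{equation}
\gamma_l(\mu)=\mu_0\left[1-\frac2\pi\int_0^\pi d\theta\,\cos^2\theta\,
P_l(\cos\theta)\right]\ln\frac m\mu+O(\mu_0).
\label{eq:gammal}
\end{equation}
The square bracket is $1$ for $l=1$ and $3/8$ for $l=2$.

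The multiplicative noise is defined so that detailed balance holds with weight
$e^{-H/T}$. In terms of the mobility $M=\bar\sigma^{-1}$, observables then evolve
with the generator
\begin{equation}
{\cal L}_M=T\,e^{H/T}\int d^3x\,\frac{\delta}{\delta\A}\cdot e^{-H/T}M\,
\frac{\delta}{\delta\A}\,.
\label{eq:gen}
\end{equation}
We take this theory as our starting point.%
\footnote{B\"odeker's version \cite{bodekerlocal,bodeker2} keeps the time
derivatives of the $l\ge2$ moments of the particle distribution. We use the
explicit form of the matching only at tree level, where those derivatives are
suppressed by powers of $g$, and at one loop, where he found the same $\sigma$.
The additional ultraviolet divergences that he identified enter the expansion in
$1/L$ only at higher order in $g$ (Sec.~5.1 of Ref.~\cite{bodeker2}).}

\medskip
{\it Theory 3: $\omega\ll k\ll\gamma$.}
This is Eq.~(\ref{eq:thy2}) with $\bar\sigma$ replaced by a number $\sigma$. It is
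ultraviolet finite \cite{ASY}. We write
\begin{equation}
\sigma^{-1}=3\geff/m^2 .
\end{equation}
The result of Arnold and Yaffe \cite{AY1,AY2}, with their scale chosen to be
$\gamma$, is
\begin{equation}
\geff=\mu_0\,[\,L+{\cal C}+O(1/L)\,],\qquad {\cal C}=3.0410\cdots .
\label{eq:AY}
\end{equation}
Since $\sigma$ only sets the unit of time, the rate in Theory 3 is
$\Gamma=\Gamma_0\,\geff/\mu_0$ with $\Gamma_0$ independent of $\sigma$. For SU(2),
the simulations of Ref.~\cite{moore} give
\begin{equation}
\Gamma_0=(10.8\pm0.7)\left(\frac{gT}{m}\right)^2\alpha^5T^4 .
\label{eq:moore}
\end{equation}

\section{The effective theory at NNLLO}

\subsection{Scaling of subleading corrections}
\label{sec:scaling}

Write the long-distance theory as a path integral with a response field
$\hat\A$. Absorb $g$ into the fields and $\sigma$ into the time. The action is
then $1/g^2T$ times an integral of local terms, each containing $\hat\A$, in which
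$\D$, $D_t$ and $\hat\A$ have dimensions one, two and three.

The leading terms are $\hat\A\cdot\E$, $\hat\A\cdot\D\times\B$ and
$\hat\A\cdot\hat\A$, all of dimension six. The freedom to rescale $\hat\A$, and
the known equilibrium distribution, reduce their three coefficients to the single
parameter $\sigma$ \cite{bodeker2}. Each building block has odd dimension exactly
when it carries a vector index. Rotation invariance and parity therefore permit
only terms of even dimension.

In Theory 2 the explicit factor of $m^2$ also just sets the unit of time. The only
scale in the matching integrals is $\gamma$, and each loop costs a factor of
$\mu_0/\gamma=1/L$. A term of dimension $6+2n$ generated at $j$ loops thus has
relative effect $L^{-2n-j}$ at momenta of order $\mu_0$, up to logarithms of $L$.
So NNLLO involves $\sigma$ through two loops and the dimension-eight terms at tree
level, and nothing else.

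The same counting restricts the divergences caused by one insertion of a
dimension-eight term. Each loop supplies a factor of $g^2T$ and lowers the
dimension of a possible counterterm by one. The only counterterm is therefore a
shift of $\sigma$, which is linearly divergent at one loop and logarithmically
divergent at two.

\subsection{Tree-level matching}

It is easiest to compute $M$ directly. The current in Eq.~(\ref{eq:thy2}) is
${\bf j}=m^2\langle\vv W\rangle$, where $W$ has only $l\ge1$ components and solves
the $l\ge1$ part of $(\vv\cdot\D+\delta\hat C)W=\vv\cdot\E$. Put
$W=3\,\vv\cdot{\bf j}/m^2+\widetilde W$. The $l=1$ and $l\ge2$ projections are
\begin{equation}
\E=\frac{3\gamma_1}{m^2}\,{\bf j}+3\langle\vv\,\vv\cdot\D\,\widetilde W\rangle,
\qquad
\widetilde W=-\frac3{m^2}\,\hat G_2\,(\vv\cdot\D)(\vv\cdot{\bf j}),
\end{equation}
where $\hat G_2$ projects onto $l\ge2$ and inverts $\vv\cdot\D+\delta\hat C$ in
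that subspace. Hence
\begin{equation}
M_{ij}=\frac3{m^2}\left[\gamma_1\delta_{ij}
-3\bigl\langle v_i\,\vv\cdot\D\,\hat G_2\,\vv\cdot\D\,v_j\bigr\rangle\right].
\end{equation}
At lowest order in $\D$, only $l=2$ contributes, and
\begin{equation}
\langle v_iv_k\,\hat G_2\,v_lv_j\rangle\to\frac1{15\gamma_2}
\left(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}
-\tfrac23\delta_{ik}\delta_{lj}\right).
\end{equation}
Terms odd in $\D$ vanish under $\vv\to-\vv$. The NNLLO effective theory is
therefore Eq.~(\ref{eq:gen}) with the local mobility
\begin{subequations}
\label{eq:eft}
\begin{gather}
M=\frac3{m^2}\,(\geff+\eta\,{\cal O}),\qquad
\eta=\frac1{5\gamma_2}=\frac8{15\gamma}\,[1+O(1/L)],\\
{\cal O}_{ij}=-\delta_{ij}D^2-D_jD_i+\tfrac23D_iD_j
=-\delta_{ij}D^2+gF_{ij}-\tfrac13D_iD_j .
\end{gather}
\end{subequations}

B\"odeker \cite{bodeker2} observed that the $l=2$ moment first matters at this
order. The field-independent part of ${\cal O}$ is implicit in the linearized
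conductivity studied in Refs.~\cite{AY2,guerin}. The $F_{ij}$ term produces the
interaction $\B\times\D\times\B$ anticipated in Ref.~\cite{AY1}.

\subsection{Effect on the transition rate}

The rate is the large-time limit of $\dl[N(t)-N(0)]^2\dr/Vt$, where $N$ is the
Chern-Simons number and $V$ the volume. The normalization of $N$ is topological,
and so is not affected by matching. We use the standard representation of a
diffusion constant for a process obeying detailed balance \cite{KV}.

Add to $N$ a gauge-invariant, single-valued functional $\phi$, chosen so that
$\Phi=N+\phi$ satisfies ${\cal L}_M\Phi=0$. The solvability condition
$\dl{\cal L}_MN\dr=0$ follows from integration by parts, because
$\delta N/\delta\A\propto\B$ is single valued. Fluctuations of $\phi$ do not grow
with time, so $\Phi$ and $N$ have the same diffusion constant. But $\Phi$ has no
drift, and its variance comes entirely from the noise:
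\begin{equation}
\Gamma=\frac{2T}V\,(\X,M\X),\qquad \X\equiv\frac{\delta\Phi}{\delta\A}\,.
\label{eq:var}
\end{equation}
Invariance of $\Phi$ under small gauge transformations gives $\D\cdot\X=0$.

The equation ${\cal L}_M\Phi=0$ is also the condition that (\ref{eq:var}) be
stationary in $\phi$. To first order in $\eta$ we may therefore use the $\X$ of
Theory 3, and obtain
\begin{equation}
\Gamma=\frac{\Gamma_0}{\mu_0}\left[\geff+\eta\,\overline{\cal O}\,\right],\qquad
\overline{\cal O}\equiv\frac{\bigl(\X,(-D^2+gF)\X\bigr)}{(\X,\X)}\,.
\label{eq:first}
\end{equation}
Here $(F\X)_i=F_{ij}X_j$. The quantity $\overline{\cal O}$ belongs to Theory 3,
whose only momentum scale is $\mu_0$. Its finite part is non-perturbative. Its
ultraviolet divergence is calculable, and we turn to it next.

\section{The running of $\sigma$}

\subsection{Reduction to a mass counterterm}

Let ${\cal L}$ be the generator (\ref{eq:gen}) with $M=1$. The second variation
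of $H$ is $-\delta_{ij}D^2+D_iD_j-2gF_{ij}$. Differentiating ${\cal L}\Phi=0$ with
respect to $\A$, and using $\D\cdot\X=0$, gives%
\footnote{Differentiating a diffusion generator in this way produces the Witten
Laplacian on one-forms \cite{witten}.}
\begin{equation}
(-{\cal L}-D^2-2gF)\,\X=0 .
\label{eq:zero}
\end{equation}
This suggests introducing the family of symmetric operators
\begin{equation}
K(u,y,w)=-u\,{\cal L}-y\,D^2-w\,gF ,
\label{eq:K}
\end{equation}
acting on gauge-covariant functionals $\chi_i({\bf x};\A)$. One may regard $K$ as
the Hamiltonian of a non-relativistic spin-one particle, with adjustable mass and
magnetic moment, coupled to the stochastic gauge field. By Eq.~(\ref{eq:zero}),
$\X$ is an eigenstate at the ``physical point'' $(u,y,w)=(1,1,2)$. The operator in
Eq.~(\ref{eq:first}) is $\partial K$, where
\begin{equation}
\partial\equiv\partial_y-\partial_w .
\end{equation}

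Now $K$ has dimension two, the coupling $g^2T$ has dimension one, and the gauge
field dynamics is finite. Parity excludes a counterterm with one derivative. The
only divergence of $K$ is therefore an additive constant, the rest energy of the
particle. We discard power divergences, as dimensional regularization does, and
write this constant as
\begin{equation}
E_{\rm div}=(\alpha T)^2\,e(u,y,w)\,\ln\Lambda ,
\end{equation}
where $\Lambda$ is an ultraviolet cut-off. Since $K-E_{\rm div}$ is finite for all
values of the parameters, its derivative is a finite operator insertion. Thus
\begin{equation}
\overline{\cal O}=\beta\,\mu_0^2\,\ln\frac\Lambda{\mu_0}+O(\mu_0^2),\qquad
\beta=\CA^{-2}\,\partial e\,\big|_{(1,1,2)} .
\label{eq:betadef}
\end{equation}
The constant $E_{\rm div}$ is the same in every state. We may compute it
perturbatively for a particle at rest, without knowing $\X$.

\subsection{The two-loop coefficient}

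For the sake of later checks, let the particle have any color representation,
with Casimir $\CR$. Define
\begin{equation}
\kappa=\frac w{u+y}\,,\qquad h=w\kappa .
\end{equation}
The rest energy is calculated in Appendix~\ref{app:energy}. At one loop it is
\begin{equation}
E_1=g^2T\CR\left(u+2y-\tfrac43h\right)\int_\p\frac1{p^2}\,,
\label{eq:E1}
\end{equation}
which has no logarithm. At two loops, with loop momenta $\p$ and $\q$ and with
$\kk=\p+\q$, we use the abbreviations
\begin{gather}
a=p^2,\quad b=q^2,\quad c=k^2,\quad d=\p\cdot\q,\quad
P=ab,\quad S=a+b,\quad U=(a-b)^2,\nonumber\\
\lambda=|\p\times\q|^2=P-d^2,\qquad s=S+c,\qquad \Delta=uS+yc .
\end{gather}
For a logarithmically divergent integral, we define $\lc{I}$ by
$\int_\p\int_\q I=\lc{I}\ln\Lambda/16\pi^2+\cdots$.

The result has two parts, $e=e_{\rm I}+e_{\rm II}$. The first is a sum of
equal-time diagrams,
\begin{equation}
e_{\rm I}=\CR\CA\left[\tfrac32u(1-\kappa^2)+\tfrac{11}4y-\tfrac43y\kappa^2
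+\tfrac12h(1-\kappa)\right].
\label{eq:eI}
\end{equation}
The second comes from intermediate states with two gauge bosons, whose energy
denominator is $\Delta$. In the adjoint representation,
\begin{equation}
e_{\rm II}=-\frac{\CA^2}8\left\{\tfrac43\kappa^2(2u+y)
+\sum_{i=1}^9k_i\lc{\frac{f_i}{P^2\Delta}}\right\},
\label{eq:eII}
\end{equation}
with the weights $k_i$ and numerators $f_i$ of Table~\ref{tab:terms}.

\begin{table}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|c|c|c}
\hline
$i$&$k_i$&$f_i$&$k_i^*$&$\partial k_i$&$I_i$&$I_i'$\\ \hline
1&$12y^2$&$P+d^2$&$12$&$24$&$1-\tau$&$\frac53-\frac83\tau$\\
2&$4u^2$&$U(P+d^2)/c^2$&$4$&$0$&$\frac16+\tau$&$\frac16$\\
3&$16y^2\kappa^2$&$\lambda$&$16$&$0$&$-\frac13+\tau$&$-1+2\tau$\\
4&$\frac{16}3u^2\kappa^2$&$\lambda(S^2-2P+4\lambda)/c^2$&$\frac{16}3$&$-\frac{32}3$
 &$\frac{17}6-4\tau$&$\frac{11}6-3\tau$\\
5&$\frac{16}3w^2$&$d^2$&$\frac{64}3$&$-\frac{64}3$&$\frac23-\tau$
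 &$\frac43-\frac73\tau$\\
6&$(16y+\frac83w)h$&$dS$&$\frac{128}3$&$-\frac{112}3$&$-\frac23+\tau$
 &$-1+\frac{11}6\tau$\\
7&$\frac{16}3uh$&$d(4\lambda-U)/c$&$\frac{32}3$&$-16$&$-\frac83+5\tau$
 &$-3+\frac{11}2\tau$\\
8&$8u\kappa h$&$\lambda S/c$&$16$&$-40$&$\frac56-\tau$&$\frac23-\tau$\\
9&$h^2$&$4S^2+\frac43S^2d^2/P+\frac83U$&$4$&$-12$&$\frac{32}9-\frac{34}3\tau$
 &$\frac{56}9-\frac{136}9\tau$\\ \hline
\end{tabular}
\caption{\label{tab:terms}The terms of Eq.~(\ref{eq:eII}). The values $k_i^*$ and
derivatives $\partial k_i$ of the weights are taken at the physical point. The
integrals $I_i=[\![f_i/(P^2s)]\!]$ and $I_i'=[\![cf_i/(P^2s^2)]\!]$ follow from
Appendix~\ref{app:integrals}.}
\end{table}

At the physical point,
\begin{equation}
\kappa=1,\quad h=2,\quad\Delta=s,\qquad
\partial\kappa=-1,\quad\partial h=-3,\quad\partial\Delta=c .
\end{equation}
The table gives
\begin{equation}
\sum_ik_i^*I_i=\tfrac{22}3,\qquad
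\sum_i(\partial k_i)I_i=-\tfrac{260}9+\tfrac{296}3\tau,\qquad
\sum_ik_i^*I_i'=\tfrac{34}9-\tfrac{16}3\tau .
\label{eq:sums}
\end{equation}
Consequently
\begin{align}
\CA^{-2}\,\partial e_{\rm I}&=3+\tfrac{11}4+\tfrac43+1=\tfrac{97}{12},\\
\CA^{-2}\,\partial e_{\rm II}&=-\tfrac18\left[-\tfrac{20}3
+\left(-\tfrac{260}9+\tfrac{296}3\tau\right)
-\left(\tfrac{34}9-\tfrac{16}3\tau\right)\right]=\tfrac{59}{12}-13\tau ,
\end{align}
and
\begin{equation}
\beta=13\left(1-\frac{\sqrt3}\pi\right).
\label{eq:beta}
\end{equation}

\subsection{Checks}

{\it Gauge invariance.}
Equation (\ref{eq:zero}) holds in a finite theory and contains no counterterm. So
$e$ must vanish at the physical point, although this was not imposed anywhere in
the calculation. All nine $I_i$ contain $\sqrt3/\pi$, which cancels from the first
sum in Eq.~(\ref{eq:sums}). The rational parts cancel as well:
\begin{equation}
\CA^{-2}\,e(1,1,2)=\tfrac{17}{12}-\tfrac18\left(4+\tfrac{22}3\right)=0 .
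\end{equation}

{\it Scalar mass renormalization.}
For $u=w=0$ and $y=1$, $K$ is the kinetic operator of a scalar in three-dimensional
gauge theory. In the general formula (\ref{eq:eIIgen}), one then has
$N_+=4(2-\lambda/P)$ and $N_-=0$, so that $e=\CR(\frac72\CA-3\CR)$. For an SU(2)
doublet this is $57/16$. The doublet's own contribution to the gauge boson
self-energy, given in Sec.~\ref{sec:higgs}, adds $-3/8$. The total, $51/16$, is the
known coefficient of $g^4$ in the two-loop running of the Higgs mass parameter
\cite{laine}.

{\it The Pauli operator.}
For a particle of spin $\frac12$, the operator $K(0,1,2)$ is the square of the
massless Dirac operator. Parity protects it from mass renormalization. The change
of spin multiplies the $\kappa$- and $h$-dependent terms of Eq.~(\ref{eq:eI}) by
$3/8$, the ratio of spin Casimirs. This gives
$e_{\rm I}\propto\frac{11}4+\frac38(-\frac{16}3-2)=0$. We show at the end of
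Appendix~\ref{app:energy} that $e_{\rm II}$ also vanishes. This tests the
spin-dependent terms away from the physical point.

{\it The NLLO integrand.}
Arnold and Yaffe's one-loop correction to $\geff$ is, before ultraviolet
subtraction \cite{AY1},
\begin{equation}
\frac{2\mu_0}\pi\int d\rho\left[\frac12\left(\Sigma_0-\frac3{\rho^2}\right)
+\frac8{3\rho^2}(1-\Sigma_1)+\frac4{15}\Sigma_2\right],
\label{eq:AYint}
\end{equation}
where $\rho=p/\gamma$ and
$\Sigma_l=\langle ll|(iv_z\rho+\delta\hat C/\gamma)^{-1}|ll\rangle$. For small
$\rho$, one has $\Sigma_0\simeq3/\rho^2+4\eta\gamma$,
$\Sigma_1\simeq1-\eta\gamma\rho^2$ and $\Sigma_2\simeq5\eta\gamma$. The bracket
tends to $6\eta\gamma$, so the region $p\ll\gamma$ contributes
$6\eta\,g^2T\CA\int_\p p^{-2}$. This is exactly $\eta\,\partial E_1$, which checks
both the form of ${\cal O}$ and its coefficient.

\subsection{Implications for the meaning of $\sigma$}

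The divergence (\ref{eq:betadef}) must cancel against the bare value of $\geff$ in
Eq.~(\ref{eq:first}). The renormalized parameter is
$\geff(\mu)=\geff^{\rm bare}+\eta\beta\mu_0^2\ln(\Lambda/\mu)$, and so
\begin{equation}
\mu\frac{d}{d\mu}\,\sigma^{-1}
=-\frac3{m^2}\,\eta\beta\mu_0^2
=-\frac{39}5\left(1-\frac{\sqrt3}\pi\right)\frac{(\CA\alpha T)^2}{m^2\gamma_2}\,.
\label{eq:RG}
\end{equation}
By Sec.~\ref{sec:scaling}, higher loops do not correct this equation at first order
in $\eta$. Its right-hand side is non-zero, which confirms the expectation of
Ref.~\cite{AY1}: beyond NLLO, the parameter $\sigma$ has no scale-independent value.

\subsection{A light Higgs field}
\label{sec:higgs}

Near the electroweak crossover, the Higgs mass is of order $g^2T$. In Moore's
effective theory for this regime \cite{mooreH}, the mobility is unchanged and $H$
is replaced by the free energy obtained by integrating out the scalars.%
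\footnote{That theory assumes that the scalars equilibrate quickly in a fixed gauge
background. This subsection inherits the assumption.}
The scalars first affect $\beta$ through diagrams with one scalar loop. For
complex scalars of total Dynkin index $T_{\rm s}$ ($\frac12$ per doublet), the
inverse transverse propagator at large momentum becomes \cite{mooreH}
\begin{equation}
G^{-1}(p)=p^2(1+\xi),\qquad \xi=\frac{g^2T\,T_{\rm s}}{16p}\,.
\end{equation}

The divergence is still a shift of the mobility. We may therefore read it off from
the perturbative zero-momentum solution $\Phi=\int\J\cdot\A+\Phi_2+\cdots$ of
${\cal L}\Phi=0$. Here $\A$ is in Coulomb gauge, $\J$ is constant, and $\Phi_2$ is
quadratic in $\A$.

The drift of the first term is $-\int\J\cdot\delta H/\delta\A$. A constant shift of
$\A$ along $\J$ acts by $\p\to\p-ig\J^aT^a$, so the quadratic part of this drift is
$\frac12\int_\p\A(-\p)\cdot[\,igT^a\J^a\!\cdot\partial_\p G^{-1}]\A(\p)$.
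The generator multiplies the integrand of $\Phi_2$ by $-2G^{-1}$, which determines
$\Phi_2$ and hence the transverse part of $\X$. The longitudinal part follows from
$\D\cdot\X=0$. The result is
\begin{equation}
X_i=J_i+g(-\nabla^2)^{-1}(\nabla_iA_j-r\,\nabla_jA_i)J_j+\cdots,\qquad
r=\frac12\frac{d\ln G^{-1}}{d\ln p}\simeq1-\frac\xi2 .
\end{equation}
Inserting this in Eq.~(\ref{eq:first}) gives
\begin{equation}
g^2T\CA\int_\p G(p)\left[2+\tfrac23(1+r^2)+\tfrac43(1+r)\right]
=g^2T\CA\int_\p\frac1{p^2}\left[6-\tfrac{22}3\xi+\cdots\right].
\end{equation}
Since $\int_\p p^{-3}=8\ln\Lambda/16\pi^2$, light scalars make the replacement
\begin{equation}
\beta\to13\left(1-\frac{\sqrt3}\pi\right)-\frac{11}3\,\frac{T_{\rm s}}{\CA}\,.
\label{eq:betaH}
\end{equation}

\section{The result for $\Gamma$}

\subsection{Matching and running}

Renormalize both Theory 2 and the theory (\ref{eq:eft}) at $\mu=\gamma$. The
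$j$-loop contribution to $\geff(\gamma)$ is then $\gamma L^{-j}$ times a function
of the ratios $\gamma_l/\gamma$. By Eq.~(\ref{eq:gammal}), these ratios are pure
numbers up to corrections of order $1/L$. So the two-loop matching term is
$O(\mu_0/L)$ with no large logarithm, and the same is true of the effect of
subleading parts of $\gamma_l$ on the one-loop term. Thus Eq.~(\ref{eq:AY}),
including its error estimate, gives $\geff(\gamma)$.

The renormalized matrix element $\overline{\cal O}$, on the other hand, is free of
large logarithms at $\mu=\mu_0$. There it is $\mu_0^2$ times a pure number, and
$\eta\overline{\cal O}=O(\mu_0/L)$. The two scales differ by a factor of $L$, and
Eq.~(\ref{eq:RG}) connects them:
\begin{equation}
\geff(\mu_0)=\geff(\gamma)+\eta\beta\mu_0^2\ln L
=\mu_0\left[L+{\cal C}+\frac{8\beta}{15}\,\frac{\ln L}L+O(1/L)\right].
\end{equation}

\subsection{Final result}

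Equations (\ref{eq:first}) and (\ref{eq:beta}) now give, for any simple gauge group,
\begin{equation}
\boxed{\;\Gamma=\Gamma_0\left[\,L+{\cal C}
+\frac{104}{15}\left(1-\frac{\sqrt3}\pi\right)\frac{\ln L}L
+O\!\left(\frac1L\right)\right],\qquad Le^L=\frac m{\CA\alpha T}\;}
\label{eq:final}
\end{equation}
where $\Gamma_0$ is the same constant as at leading-log order, given for SU(2) by
Eq.~(\ref{eq:moore}). The new coefficient is $3.111$. With one light doublet in
SU(2), Eq.~(\ref{eq:betaH}) lowers it by $22/45$, to $2.622$, and $\Gamma_0$ must
be taken from the theory of Ref.~\cite{mooreH}.

In terms of the explicit logarithm $L_0=\ln(m/\mu_0)$, the bracket in
Eq.~(\ref{eq:final}) is
\begin{equation}
L_0-\ln L_0+3.041+(1+3.111)\,\frac{\ln L_0}{L_0}+O(1/L_0).
\end{equation}
The ``1'' comes from solving for $L$, and is already present if the NLLO formula is
evaluated self-consistently. The remaining three quarters of the coefficient cannot
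be obtained from that formula with any choice of scale of order $\gamma$.

The same running applies to the other slow observables of the magnetic sector. For
example, the relaxation rate of a gauge-invariant eigenmode $\Phi$ is the stationary
value of $T(\X,M\X)/\dl\Phi^2\dr$. It is therefore proportional to the bracket in
Eq.~(\ref{eq:final}), and only the $O(1/L)$ term depends on the mode.

\section{Conclusion}

At NNLLO, non-perturbative color dynamics is described by the local mobility
(\ref{eq:eft}), with a conductivity that runs according to Eq.~(\ref{eq:RG}). The
running fixes the first correction to the Arnold--Yaffe rate, and reduces the
relative error of the weak-coupling formula from $O(\ln L/L^2)$ to $O(1/L^2)$.

For electroweak theory with $g^2=0.4$ and $m^2=\frac{11}6g^2T^2$, one has
$L\simeq1.94$. The NLLO bracket is then $4.98$ and the new term is $1.06$, a
correction of about 20\%. At this coupling $\ln L$ is not large, so the omitted
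$1/L$ term may be just as important. The figure of 20\% should be read as an
indication of the size of NNLLO effects, and not as a sharper numerical prediction.

Completing NNLLO requires two more numbers. One is the $1/L$ term in the matching
condition (\ref{eq:AY}), which is perturbative. The other is the finite part of
$\overline{\cal O}$, which is non-perturbative. By Eq.~(\ref{eq:first}), the latter
is a single matrix element in B\"odeker's original theory, and its logarithmic
subtraction is given by Eq.~(\ref{eq:beta}).

\appendix

\section{Two-loop integrals}
\label{app:integrals}

All our integrands are homogeneous of degree $-3$ in $a,b,c$. Their sub-integrals
have only power singularities, which we define by dimensional continuation.

A monomial in $a,b,c$ factorizes into one-loop integrals unless all three variables
appear in the denominator. The only monomial with a logarithm is therefore the
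sunset, for which the position-space integral $\int d^3x/(4\pi x)^3$ gives
\begin{equation}
\lc{1/(abc)}=1 .
\label{eq:sunset}
\end{equation}
For a sum of monomials, $\lc{I}$ is just the coefficient of $1/(abc)$. For example,
$4\lambda=2ab+2bc+2ca-a^2-b^2-c^2$ implies $\lc{\lambda a/(abc)^2}=\frac12$.

For integrands with $s$ in the denominator, put $p/q=e^t$ and $z=d/\sqrt P$, so that
$s=2\sqrt P\,(2\cosh t+z)$. Then
\begin{equation}
\lc{I}=\frac2{\pi^2}\int_{-1}^1dz\int_{-\infty}^\infty dt\,P^{3/2}I,\qquad
\int_{-\infty}^\infty\frac{dt}{2\cosh t+z}=\frac{2\arccos(z/2)}{\sqrt{4-z^2}}\,.
\end{equation}
The part of the last expression that is even in $z$ is $\pi/\sqrt{4-z^2}$. For
$n=0,1,2$ respectively, it follows that
\begin{align}
\lc{\frac{d^{2n}}{P^{n+1}s}}&=\frac1\pi\int_{-1}^1\frac{z^{2n}\,dz}{\sqrt{4-z^2}}
=\tfrac13,\quad\tfrac23-\tau,\quad2-\tfrac72\tau,\\
\lc{\frac{d^{2n+1}}{P^{n+1}s^2}}&=-\frac1{2\pi}\int_{-1}^1
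\frac{z^{2n+2}\,dz}{(4-z^2)^{3/2}}
=\tfrac16-\tfrac13\tau,\quad1-\tfrac{11}6\tau,\quad5-\tfrac{109}{12}\tau .
\end{align}
Finally, writing $s=\frac32k^2+\frac12|\p-\q|^2$ and integrating over $\p-\q$ first
gives
\begin{equation}
\lc{1/(c^2s)}=-\tfrac12\tau,\qquad\lc{1/(cs^2)}=\tfrac16\tau .
\end{equation}

Homogeneity lets us set $s=1$ inside the brackets. Then $S=1-c$, $d=c-\frac12$ and
$U=S^2-4P$, and every integrand in Table~\ref{tab:terms} is a sum of terms $c^n/P^j$.
The values that occur follow from the formulas above and are listed in
Table~\ref{tab:masters}. For instance,
\begin{equation}
\frac{f_4}{P^2}=\frac2{c^2}+\frac1P\left(-\frac1{2c^2}+\frac4c-5\right)
+\frac1{P^2}\left(-\frac1{2c}+\frac{11}4-5c+3c^2\right)
\end{equation}
gives $I_4=-\tau+\frac{11}6+(1-3\tau)=\frac{17}6-4\tau$.

\begin{table}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{c|cccccccc}
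\hline
&$n=-2$&$-1$&$0$&$1$&$2$&$3$&$4$&$5$\\ \hline
$j=0$&$-\frac12\tau$&$\frac16\tau$&&&&&&\\
$j=1$&$1$&$1$&$\frac13$&$\frac13-\frac13\tau$&&&&\\
$j=2$&$6$&$2$&$0$&$0$&$\frac23-\tau$&$2-\frac{10}3\tau$&&\\
$j=3$&&&$0$&$0$&$0$&$0$&$2-\frac72\tau$&$10-\frac{107}6\tau$\\ \hline
\end{tabular}
\caption{\label{tab:masters}Values of $[\![c^nP^{-j}s^{2j-n-3}]\!]$. Blank entries
are not needed.}
\end{table}

\section{Rest energy of the auxiliary particle}
\label{app:energy}

\subsection{Set-up}

Set $T=1$. A covariant functional $\chi$ is determined by its values on transverse
fields. Thermal averages then become those of three-dimensional Yang-Mills theory
in Landau gauge.

Let $\bm\pi^a({\bf x})$ be the derivative of $\chi\equiv\chi({\bf 0})$ with respect
to the transverse field $\A^a({\bf x})$. The unconstrained derivative differs from
$\bm\pi^a$ by a gradient. Covariance requires its covariant divergence to be
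$gT^a\chi\,\delta({\bf x})$, and this fixes the gradient, just as in the Coulomb
gauge Hamiltonian \cite{CL}. The quadratic form of $K$, per unit volume, is therefore
\begin{gather}
\Bigl\langle\!\!\Bigl\langle\,
u\int d^3x\left[\,|\bm\pi|^2+g^2|\grad(\D\cdot\grad)^{-1}\rho|^2\right]
+y\,|D_k\chi|^2-w\,\chi^\dagger gF\chi\,
\Bigr\rangle\!\!\Bigr\rangle ,
\label{eq:form}\\
\rho^a=T^a\chi\,\delta({\bf x})-f^{abc}\A^b\cdot\bm\pi^c .
\end{gather}

Expand $\chi=J+g\chi_1+g^2\chi_2+\cdots$, where $J$ is a constant unit vector in
spin and color. We average over its orientation. Let
$f_{ij}=\nabla_iA_j-\nabla_jA_i$ and $\varphi=(-\nabla^2)^{-1}f$. In the free theory
$-{\cal L}$ multiplies $\A(\p)$ by $p^2$, so the first-order equation gives
\begin{equation}
\chi_1=\kappa\,\varphi J .
\end{equation}
At order $g^2$, the four terms of Eq.~(\ref{eq:form}) are $g^2\CR\int_\p p^{-2}$
times $\frac43u\kappa^2$, $u$, $y(2+\frac43\kappa^2)$ and $-\frac83h$. Their sum is
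Eq.~(\ref{eq:E1}).

The energy is a stationary value, so $\chi_3$ is not needed at order $g^4$. Let
$g^2R$ be the two-gauge-boson part of $K(J+g\chi_1)$, and let $K_0$ be the free
operator. Varying $\chi_2$ gives $\chi_2=-K_0^{-1}R$. The energy is then the form
(\ref{eq:form}) evaluated on $J+g\chi_1$, which gives $e_{\rm I}$, plus
$-g^4\dl R^\dagger K_0^{-1}R\dr$, which gives $e_{\rm II}$. Normalizing $\chi$ only
produces products of one-loop integrals, and these have no logarithm.

We write $({\bf x}\wedge{\bf y})_{ij}=x_iy_j-x_jy_i$. Gauge bosons $1,2,3$ have
momenta $\p$, $\q$, $\rr=-\kk$ and transverse polarizations $\pol_1,\pol_2,\pol_3$.
Put $F_1=\p\wedge\pol_1$, and similarly $F_2$ and $F_3$. Write
$\p\times\q=\ell\,\n$, with $\ell=\sqrt\lambda$. Each polarization is either $\n$
or the in-plane vector ${\bf e}_\p=\n\times\hat\p$ (and likewise for $\q$ and $\rr$).

For transverse fields, $\D\times\B=-\nabla^2\A+g\bm{\mathcal J}+O(g^2)$, with
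${\cal J}_i=[A_j,\nabla_iA_j-2\nabla_jA_i]$. The coefficient of
$A^a(\p)A^b(\q)\,T^aT^b$ in $\bm{\mathcal J}$ is $-i{\bf V}$, where
\begin{equation}
{\bf V}=2(\pol_1\!\cdot\q)\,\pol_2-2(\pol_2\!\cdot\p)\,\pol_1
+(\pol_1\!\cdot\pol_2)(\p-\q).
\end{equation}
The tree-level three-point function is $-igf^{abc}{\cal V}/(p^2q^2r^2)$, with
${\cal V}={\bf V}\cdot\pol_3$. Its non-zero components are
\begin{equation}
{\cal V}_{enn}=\frac{2\ell}p,\qquad{\cal V}_{nen}=\frac{2\ell}q,\qquad
{\cal V}_{nne}=\frac{2\ell}r,\qquad{\cal V}_{eee}=-\frac{\ell s}{pqr}\,.
\label{eq:V}
\end{equation}

\subsection{Equal-time terms}

Insert $J+g\chi_1$ into Eq.~(\ref{eq:form}). Terms quartic in $\A$ factorize into
one-loop integrals. Three contributions remain, which we quote in units of $\CR\CA$.

{\it Propagator correction.}
The Landau gauge propagator is $p^{-2}[1+11g^2\CA/(64p)+\cdots]$ \cite{JT}. It enters
the last two terms of Eq.~(\ref{eq:form}). It does not enter $|\bm\pi|^2$, which is
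independent of $\A$. The contribution is
\begin{equation}
\tfrac{11}8\left[y\left(2+\tfrac43\kappa^2\right)-\tfrac83h\right]
=\tfrac{11}4y-\tfrac{11}6(h+u\kappa^2).
\label{eq:s1}
\end{equation}

{\it Cubic terms.}
Those with a non-zero spin trace are
\begin{equation}
g^3J^\dagger\left\{2y\kappa^2(\nabla_k\varphi)A_k\varphi
-2h\,\varphi\,[A,A]-h\kappa\,\varphi f\varphi\right\}J ,
\end{equation}
where $[A,A]_{ij}=[A_i,A_j]$. Contract them with the three-point function, using
$f^{abc}T^aT^bT^c=-\frac12\CR\CA$. The integrand is
\begin{equation}
\frac1{6abc}\sum_{\rm pol}{\cal V}\,\tr\left\{
\frac{2y\kappa^2(\p\cdot\pol_2)F_1F_3}{ac}+\frac{2h\,F_1(\pol_2\wedge\pol_3)}a
-\frac{h\kappa\,F_1F_2F_3}{ac}\right\}.
\end{equation}
Equation (\ref{eq:V}) gives the polarization sums
\begin{gather}
\sum{\cal V}\,(\p\cdot\pol_2)\tr F_1F_3=-\frac{4\lambda(a+c)}b,\qquad
\sum{\cal V}\tr F_1F_2F_3=6\lambda,\nonumber\\
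\sum{\cal V}\tr F_1(\pol_2\wedge\pol_3)=\frac{2\lambda(a+3b+3c)}{bc}\,.
\end{gather}
The contribution is therefore
\begin{equation}
\lc{\frac{\lambda\,[-8y\kappa^2(a+c)+4h(a+3b+3c)-6h\kappa b]}{6(abc)^2}}
=-\tfrac43y\kappa^2+\tfrac73h-\tfrac12h\kappa .
\label{eq:s2}
\end{equation}

{\it Coulomb term.}
Write $\rho=\rho_0+g\rho_1$ and $\rho_1'=\A\cdot\grad(-\nabla^2)^{-1}\rho_0$.
Expanding $(\D\cdot\grad)^{-1}$, the term of order $g^4$ is
$u\int(\rho_1+\rho_1')^\dagger(-\nabla^2)^{-1}(\rho_1+3\rho_1')$. At total momentum
$\kk$, the coefficients of $A^b(\p)$ are
\begin{equation}
\rho_1'^{\,a}=if^{abc}T^c\,\frac{\pol_1\!\cdot\q}{q^2}\,J,\qquad
\rho_1^a=i\kappa\left[T^aT^b\,\frac{\p\wedge\pol_1}{p^2}
+f^{abc}T^c\,\frac{\q\wedge\pol_1}{q^2}\right]J .
\end{equation}
The spin trace removes the interference of $\rho_1$ with $\rho_1'$, and the square
of the first term in $\rho_1$ factorizes. What remains is
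\begin{equation}
u\lc{\frac1{ac}\left\{\frac{3\lambda}{ab^2}
+\frac{2\kappa^2}3\left(\frac2b-\frac\lambda{ab^2}+\frac{2d}{ab}\right)\right\}}
=u\left(\tfrac32+\tfrac13\kappa^2\right).
\label{eq:s3}
\end{equation}

The sum of (\ref{eq:s1}), (\ref{eq:s2}) and (\ref{eq:s3}) is Eq.~(\ref{eq:eI}).

\subsection{Two-gauge-boson states}

The second-derivative part of ${\cal L}$ lowers the number of fields by two. Only
the drift, therefore, contributes to $R$, and
\begin{align}
R_i={}&u(-\nabla^2)^{-1}\left[\kappa(\nabla_i{\cal J}_j-\nabla_j{\cal J}_i)J_j
+(\grad\cdot\bm{\mathcal J})J_i\right]\nonumber\\
&-y\left(2\A\cdot\grad\chi_{1i}+\A\cdot\A\,J_i\right)
-w\left([A_i,A_j]J_j+f_{ij}\chi_{1j}\right).
\end{align}
The $\grad\cdot\bm{\mathcal J}$ term is the gauge rotation that keeps $\A$
transverse under the drift. The coefficient of $A^a(\p)A^b(\q)\,T^aT^bJ$ in $R$ is
the spin matrix
\begin{equation}
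R_{12}=\left[\frac{u(a-b)}c-y\right]\pol_1\!\cdot\pol_2
+\frac{u\kappa}c\,\kk\wedge{\bf V}+\frac{2y\kappa}b(\pol_1\!\cdot\q)F_2
-w\,\pol_1\wedge\pol_2+\frac hb\,F_1F_2 .
\end{equation}
Let $R_\pm=R_{12}\pm R_{21}$ and $N_\pm=\frac13\sum_{\rm pol}\tr R_\pm^{\rm T}R_\pm$.
Splitting $T^aT^b$ into symmetric and antisymmetric parts gives
\begin{equation}
e_{\rm II}=-\CR\lc{\frac{(\CR-\frac14\CA)N_++\frac14\CA N_-}{2P\Delta}} .
\label{eq:eIIgen}
\end{equation}

To evaluate $N_\pm$, put $\B_1=\p\times\pol_1$ and $\B_2=\q\times\pol_2$, so that
$(F_1F_2)_{ij}=B_{2i}B_{1j}-\delta_{ij}\,\B_1\!\cdot\B_2$. Let ${\cal S}$ be the
symmetric traceless part of this matrix. Then
\begin{gather}
(R_\pm)_{ij}=t_\pm\delta_{ij}+\epsilon_{ijk}({\bf t}_\pm)_k
+\frac{h(a\pm b)}P\,{\cal S}_{ij},\\
N_\pm=\sum_{\rm pol}\left[t_\pm^2+\tfrac23|{\bf t}_\pm|^2
+\frac{h^2(a\pm b)^2}{3P^2}\tr{\cal S}^2\right].
\label{eq:Npm}
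\end{gather}

The scalar parts are
\begin{equation}
t_+=-2y\,\pol_1\!\cdot\pol_2-\frac23\frac{hS}P\,\B_1\!\cdot\B_2,\qquad
t_-=(a-b)\left[\frac{2u}c\,\pol_1\!\cdot\pol_2
-\frac23\frac hP\,\B_1\!\cdot\B_2\right].
\label{eq:tpm}
\end{equation}
For these and for ${\cal S}$, the required sums are
\begin{gather}
\sum(\pol_1\!\cdot\pol_2)^2=1+\frac{d^2}P,\qquad
\sum(\pol_1\!\cdot\pol_2)(\B_1\!\cdot\B_2)=2d,\nonumber\\
\sum(\B_1\!\cdot\B_2)^2=P+d^2,\qquad
\sum\tr{\cal S}^2=2P+\tfrac16(P+d^2).
\end{gather}

The vector part of $R_{12}$ is
\begin{equation}
\frac{u\kappa}c\,\kk\times{\bf V}+\frac{2y\kappa}b(\pol_1\!\cdot\q)\B_2
-w\,\pol_1\times\pol_2-\frac h{2b}\,\B_1\times\B_2 .
\end{equation}
Using $w=\kappa(u+y)$, one finds for each pair of polarizations
\begin{subequations}
\begin{align}
nn:&\quad{\bf t}_+=-\frac{h\ell(a-b)}{2P}\,\n,\qquad
{\bf t}_-=-\ell\left(\frac{4u\kappa}c+\frac{hS}{2P}\right)\n,\\
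ee:&\quad{\bf t}_+=0,\qquad{\bf t}_-=\frac{2\kappa\ell\Delta}{c\sqrt P}\,\n,\\
en:&\quad\sqrt P\,{\bf t}_+=-\tfrac12h(a-b)\,\hat\q-2y\kappa\ell\,{\bf e}_\q,
\nonumber\\
&\quad\sqrt P\,{\bf t}_-=-\left(\frac{4u\kappa\lambda}c+2wd+\frac{hS}2\right)\hat\q
+\frac{2u\kappa\ell(a-b)}c\,{\bf e}_\q .
\end{align}
\end{subequations}
The case $ne$ has the same norms as $en$. Equation (\ref{eq:Npm}) becomes
\begin{align}
PN_+={}&4y^2(P+d^2)+\tfrac{16}3yh\,dS+h^2S^2\left(\frac76+\frac{d^2}{2P}\right)
+\frac23\left[\frac{h^2\lambda U}{4P}+8y^2\kappa^2\lambda+\frac{h^2U}2\right],\\
PN_-={}&U\left[\frac{4u^2(P+d^2)}{c^2}-\frac{16uhd}{3c}
+h^2\left(\frac76+\frac{d^2}{2P}\right)\right]
+\frac23\biggl[P\lambda\left(\frac{4u\kappa}c+\frac{hS}{2P}\right)^2\nonumber\\
&+\frac{4\kappa^2\lambda\Delta^2}{c^2}
+2\left(\frac{4u\kappa\lambda}c+2wd+\frac{hS}2\right)^2
+\frac{8u^2\kappa^2\lambda U}{c^2}\biggr].
\end{align}
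Collecting terms,
\begin{equation}
P\,(3N_++N_-)=\frac{8\kappa^2\lambda\Delta^2}{3c^2}+\sum_{i=1}^9k_if_i ,
\end{equation}
with the entries of Table~\ref{tab:terms}. For $\CR=\CA$, Eq.~(\ref{eq:eIIgen}) and
$\lc{\lambda\Delta/(abc)^2}=u+\frac12y$ now give Eq.~(\ref{eq:eII}).

It remains to finish the spin-$\frac12$ check. In that case the spin matrices
$\epsilon_{ijk}$ are replaced by $i/2$ times the Pauli matrices. The tensor
${\cal S}$ is absent, and each factor of $\frac23$ in Eqs.~(\ref{eq:Npm}) and
(\ref{eq:tpm}) becomes $\frac14$. At $(u,y,w)=(0,1,2)$, where $\kappa=2$ and $h=4$,
the same components give $PN_+=PN_-=4Sc$. Since $\Delta=c$, the integrand of
Eq.~(\ref{eq:eIIgen}) has no $1/(abc)$ term, and $e_{\rm II}=0$.

\begin{thebibliography}{99}

\bibitem{bodeker}
D.~B\"odeker, {\tt hep-ph/9801430}, Phys.\ Lett.\ {\bf B426}, 351 (1998).

\bibitem{moore}
G.~Moore, {\tt hep-ph/9810313}, Nucl.\ Phys.\ {\bf B568}, 367 (2000).

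\bibitem{AY1}
P.~Arnold and L.~Yaffe, {\tt hep-ph/9912305}, Phys.\ Rev.\ D {\bf 62}, 125013 (2000).

\bibitem{AY2}
P.~Arnold and L.~Yaffe, {\tt hep-ph/9912306}, Phys.\ Rev.\ D {\bf 62}, 125014 (2000).

\bibitem{mooreH}
G.~Moore, {\tt hep-ph/0001216}, Phys.\ Rev.\ D {\bf 62}, 085011 (2000).

\bibitem{bodeker2}
D.~B\"odeker, {\it Perturbative and non-perturbative aspects of the non-abelian
Boltzmann-Langevin equation}, {\tt hep-ph/0205202}.

\bibitem{arnold}
P.~Arnold, {\tt hep-ph/9912307}, Phys.\ Rev.\ D {\bf 62}, 036003 (2000).

\bibitem{bodekerlocal}
D.~B\"odeker, {\it A local Langevin equation for slow long-distance modes of hot
non-Abelian gauge fields}, {\tt hep-ph/0012304}.

\bibitem{ASY}
P.~Arnold, D.~Son, and L.~Yaffe, {\tt hep-ph/9810216},
Phys.\ Rev.\ D {\bf 59}, 105020 (1999).

\bibitem{guerin}
F.~Guerin, {\it Towards softer scales in hot QCD}, {\tt hep-ph/0004046}.

\bibitem{KV}
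C.~Kipnis and S.~Varadhan, Commun.\ Math.\ Phys.\ {\bf 104}, 1 (1986).

\bibitem{witten}
E.~Witten, J.\ Diff.\ Geom.\ {\bf 17}, 661 (1982);
B.~Helffer and J.~Sj\"ostrand, J.\ Stat.\ Phys.\ {\bf 74}, 349 (1994).

\bibitem{laine}
K.~Farakos, K.~Kajantie, K.~Rummukainen, and M.~Shaposhnikov, {\tt hep-ph/9404201}.
The value $51/16$, for the theory without $A_0$, is stated in M.~Laine,
{\tt hep-lat/9504001}.

\bibitem{CL}
N.~Christ and T.~D.~Lee, Phys.\ Rev.\ D {\bf 22}, 939 (1980).

\bibitem{JT}
R.~Jackiw and S.~Templeton, Phys.\ Rev.\ D {\bf 23}, 2291 (1981);
T.~Appelquist and R.~Pisarski, Phys.\ Rev.\ D {\bf 23}, 2305 (1981).
See also Eq.~(2.8) of Ref.~\cite{mooreH}.

\end{thebibliography}
\end{document}
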